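\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cS{\mathcal S}
\def\db{\overline{\partial}}
\def\Re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}

\title[Non-removable boundary singularities]
{The topological size of non-removable\\ singularities of CR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32D20, 32V25; Secondary 54F45}
\keywords{Removable singularity, CR function, covering dimension, pseudoconcave set.}

\begin{document}

\begin{abstract}
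Let $D\subset\C^n$, $n\geq 3$, be a bounded domain with connected $\mathcal C^2$ boundary. We show that the least covering dimension of a compact set $K\subset\partial D$ which is not removable for CR functions is exactly $n-2$. Every non-removable set contains uncountably many disjoint compact sets of dimension at least $n-2$. Hence all topological $(n-2)$-manifolds, however wildly embedded, are removable. For pseudoconvex $D$ we also prove that the boundary of a complex hypersurface of $D$ is never homeomorphic to a subset of $\R^{2n-4}$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We first fix the vocabulary needed to describe the earlier results and the new ones. Throughout, $D\subset\C^n$ is a bounded domain with connected boundary of class $\mathcal C^2$, and $\langle z,w\rangle:=\sum z_j\overline{w_j}$.

\subsection{Removable sets and pseudoconcave sets}
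A compact set $K\subsetneq\partial D$ is {\it removable} if every continuous CR function on $\partial D\setminus K$ is the restriction of a function in $\mathcal C(\overline D\setminus K)\cap\cO(D)$. No growth condition is imposed near $K$.

A relatively closed set $X\subset D$ is {\it pseudoconcave} if every point of $D$ is the center of a ball $B\subset D$ such that $B\setminus X$ is pseudoconvex. Here pseudoconvex open sets may be empty or disconnected. Complex hypersurfaces of $D$ are the basic examples. We put
\[
bX:=\overline X\cap\partial D .
\]

\subsection{Slender sets}
The symbol $\dim$ always means covering dimension. We call a compact metrizable space {\it $k$-slender} if each family of pairwise disjoint compact subsets of dimension $\geq k$ is at most countable. For $k=1$ this is the Suslinian property of continuum theory.

Spaces of dimension $<k$ are $k$-slender. So are compact subsets of $\R^k$, because a $k$-dimensional subset of $\R^k$ has interior points. By the countable sum theorem, the same is true of every compact space covered by countably many topological $k$-cells. This includes compact subsets of $k$-dimensional polyhedra and topological manifolds. The Sierpi\'nski gasket is $1$-slender, since each nondegenerate continuum in it contains one of its countably many vertices.

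Slenderness depends only on the homeomorphism type. In particular, a $1$-slender subset of $\partial D$ may have positive surface measure.

\subsection{Earlier work and the problem}
General references are the survey of Stout \cite{st} and the paper of Chirka and Stout \cite{cs}. In two variables removability is a convexity property.

\begin{thmone}[see Stout \cite{st}]
If $D\subset\C^2$ is strictly pseudoconvex, then $K$ is removable if and only if it is $\cO(\overline D)$-convex.
\end{thmone}

J\"oricke \cite{jo} constructed a Cantor set in the unit sphere of $\C^2$ with a large polynomial hull. So for $n=2$ there are non-removable sets of dimension zero.

In higher dimensions many more sets are removable. For instance, Lupacciolu and Stout \cite{ls} treated sets of zero $(2n-3)$-dimensional Hausdorff measure. There is also a cohomological characterization.

\begin{thmtwo}[Lupacciolu \cite{lu}]
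If $D\subset\C^n$, $n\geq3$, is strictly pseudoconvex, then $K$ is removable if and only if $H^{n-1}(K,\cO)$ and the Hausdorff quotient of $H^{n-2}(K,\cO)$ both vanish. In particular, $K$ is removable if $\dim K\leq n-3$.
\end{thmtwo}

The obvious non-removable sets, the boundaries of smooth hypersurfaces transverse to $\partial D$, have dimension $2n-3$. This leaves a wide gap and raises the following problem.

\smallskip
{\it For $n\geq3$, what is the least dimension of a non-removable set, and which topological restrictions must such a set satisfy?}
\smallskip

For $n=3$ the problem concerns curves. Is every one-dimensional compact set removable, and is at least every arc removable?

\subsection{The main result}

\begin{mainthm}
Let $n\geq3$ and let $D\subset\C^n$ be a bounded domain with connected $\mathcal C^2$ boundary.
\begin{itemize}
\item[1)] Every $(n-2)$-slender compact set $K\subset\partial D$ is removable.
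\item[2)] There is a non-removable compact set $K\subset\partial D$ with $\dim K=n-2$. Moreover, $K\supset bX$ for a pseudoconcave set $X$ which contains a nonempty open piece of a complex hyperplane.
\item[3)] Let $D$ be pseudoconvex, and let $X\subset D$ be a pseudoconcave set containing a topological $(2n-2)$-cell. Then there is no continuous injection of $bX$ into $\R^{2n-4}$. Here $2n-4$ cannot be replaced by $2n-3$.
\end{itemize}
\end{mainthm}

Thus the least dimension is $n-2$ for every $D$, and the bound in Theorem 2 is sharp. In the critical dimension the answer depends on more than the dimension. In $\C^3$, all arcs, all Jordan curves and all Suslinian curves are removable, but some one-dimensional compact sets are not.

We have not found these statements in the literature. The special case of arcs in strictly pseudoconvex boundaries can also be approached through Theorem 2, and we claim no priority for it. We do not decide whether cells of dimension between $n-1$ and $2n-4$ are always removable. Part 3) shows only that they cannot contain the boundary of a complex hypersurface.

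Let us indicate the ideas. Part 1) is proved by {\it slicing with real hyperplanes}. Almost all parallel slices of $K$ have dimension at most $n-3$. By Runge approximation, restricting $\cO$ to a real hyperplane costs nothing in the vanishing of its compactly supported cohomology. Slicing therefore gains one dimension. We solve $\db$ along the good slices and assemble the solutions on the resulting crosses of hyperplanes.

For Part 2) we repeatedly cut off a pseudoconcave set near $\partial D$. We close it up with hypersurfaces whose boundaries lie in small tubes, no $n$ of which meet on $\partial D$. The use of level sets of functions vanishing on many hyperplanes goes back to Stolzenberg \cite{sz} and J\"oricke \cite{jo}. Part 3) combines van Kampen's deleted product method \cite{vk} with the topology of Runge pairs \cite{an}. Theorems 1 and 2 are not used.

Section 2 lists the classical facts that we need. Section 3 solves the $\db$-equation along a hyperplane. Sections 4, 5 and 6 prove Parts 1), 2) and 3) respectively, and the last of them closes with two questions.

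\section{Auxiliary results}

\subsection{Dimension theory}
The following facts can be found in \cite{hw}.

\begin{thm}\label{dim}
Let $L\subset\R^N$ be compact.
\begin{itemize}
\item[1)] If $\dim L\leq k$, then each open cover of $L$ is refined by a finite cover of $L$ by open subsets of $\R^N$, no $k+2$ of which have a common point.
\item[2)] If $L$ has finite relatively open covers of arbitrarily small mesh in which no $k+2$ members have a common point, then $\dim L\leq k$.
\item[3)] If $\dim L\leq N-2$, then $\R^N\setminus L$ is connected.
\item[4)] If $\dim L\leq k$, then $L$ embeds in $\R^{2k+1}$.
\end{itemize}
\end{thm}

\subsection{Pseudoconvex open sets}
We use without comment the solution of the Levi problem and the local nature of pseudoconvexity; see \cite{ho}. An open set which is an intersection of pseudoconvex open sets is pseudoconvex. Hence finite unions of pseudoconcave sets are pseudoconcave, and so is every relatively closed union of complex hypersurfaces of $D$.

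\begin{thm}[Serre \cite{se}]\label{serre}
If $U\subset\C^n$ is pseudoconvex, then $H^j_c(U,\cO)=0$ for $j\neq n$, and $H^n_c(U,\cO)$ is the topological dual of $\cO(U)$. For pseudoconvex $U'\subset U$, the natural map $H^n_c(U',\cO)\to H^n_c(U,\cO)$ is the transpose of restriction.
\end{thm}

\begin{thm}[Andreotti and Narasimhan \cite{an}]\label{runge}
If $U'$ is a Runge open Stein subset of an $N$-dimensional Stein manifold $U$, then $H_j(U,U';\Z)=0$ for $j>N$, and $H_N(U,U';\Z)$ is torsion free. Consequently $H_j(U,U';\Z_2)=0$ for $j>N$.
\end{thm}

This applies to $U'=\{\varphi<0\}$ for any continuous plurisubharmonic function $\varphi$ on $U$.

\subsection{The jump formula}
A continuous function $f$ on $\partial D\setminus K$ is CR precisely when the current $f[\partial D]^{0,1}$ is $\db$-closed in $\C^n\setminus K$. The next lemma is standard; see \cite{hl,ky}.

\begin{lem}\label{jump}
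Let $v$ be a distribution on $\C^n\setminus K$ which vanishes outside $\overline D$ and satisfies $\db v=f[\partial D]^{0,1}$, with $f$ continuous. Then $v|_D$ is holomorphic and, up to a fixed sign, has continuous boundary values $f$ on $\partial D\setminus K$.
\end{lem}

\begin{proof}
Fix $q\in\partial D\setminus K$ and a cut-off function $\theta$ which is supported off $K$ and equals $1$ near $q$. Near $q$, the distribution $v$ has the same Laplacian as the suitably signed Bochner--Martinelli integral of $\theta f$. So the two differ by a harmonic function. The jump of this integral along the normals converges uniformly to $\theta f$. Since $v=0$ on the outer side, the assertion follows.
\end{proof}

\section{The $\db$-equation along a real hyperplane}

Let $x_1,\dots,x_{2n}$ be the real coordinates of $\C^n$. In this section $H=\{x_l=c\}$ for some $l$ and $c$. A {\it box} in $H$ is a product of bounded open intervals in the remaining coordinates.

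Let $\cO_H$ and $\cE^q$ be the sheaf-theoretic restrictions to $H$ of $\cO$ and of the sheaf of $(0,q)$-currents. Their sections are thus {\it germs along $H$} of objects defined in $\C^n$. The complex $(\cE^\bullet,\db)$ is a fine resolution of $\cO_H$. So $\Gamma_c(U,\cE^\bullet)$ computes $H^\ast_c(U,\cO_H)$ for every open $U\subset H$. For the general sheaf theory used below, see \cite{br}.

\begin{lem}\label{box}
For every box $Q\subset H$ we have $H^j_c(Q,\cO_H)=0$ for $j\leq n-1$.
\end{lem}

\begin{proof}
Let $\widetilde Q\subset\C^n$ be the product of $Q$ with the interval $|x_l-c|<1$, and put $Q':=\widetilde Q\setminus Q$. There is an exact sequence
\[
H^j_c(\widetilde Q,\cO)\to H^j_c(Q,\cO_H)\to H^{j+1}_c(Q',\cO)\to H^{j+1}_c(\widetilde Q,\cO).
\]
Both $\widetilde Q$ and $Q'$ are pseudoconvex. Theorem \ref{serre} therefore settles the case $j\leq n-2$, and for $j=n-1$ it suffices to show that the last arrow is injective.

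The set $Q'$ is exhausted by unions of two disjoint compact convex sets, and such unions are polynomially convex. By the Oka--Weil theorem, $\cO(\widetilde Q)$ has dense image in $\cO(Q')$. Hence the transposed map is injective.
\end{proof}

\begin{lem}\label{nerve}
Let $L\subset H$ be compact with $\dim L\leq n-3$. Every open neighborhood $U$ of $L$ in $H$ contains an open neighborhood $U'$ of $L$ such that the map $H^2_c(U',\cO_H)\to H^2_c(U,\cO_H)$ is zero.
\end{lem}

\begin{proof}
For a finite family $\mathcal W=(W_i)$ of open subsets of $H$, consider the double complex of alternating chains
\[
C_p^q(\mathcal W):=\bigoplus_{i_0<\dots<i_p}\Gamma_c(W_{i_0}\cap\dots\cap W_{i_p},\cE^q).
\]
One differential is $\db$. The other is the simplicial boundary, defined by extension by zero, which lowers $p$. Let $C(\mathcal W)$ be the total complex, graded by $q-p$.

A partition of unity shows that $C_\bullet^q(\mathcal W)$ is a resolution of $\Gamma_c(\bigcup W_i,\cE^q)$. Hence $C(\mathcal W)$ computes $H^\ast_c(\bigcup W_i,\cO_H)$. The terms with $p\leq n-3$ form a subcomplex $C'(\mathcal W)$.

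Cover $L$ by a finite family $\mathcal U$ of boxes contained in $U$. Nonempty intersections of boxes are boxes. By Lemma \ref{box}, the $p$-th column of $C(\mathcal U)$ has no cohomology in total degrees $<n-p$. It follows that
\begin{equation}\label{acyclic}
H^2(C'(\mathcal U))=0 .
\end{equation}

By Theorem \ref{dim}, $\mathcal U$ is refined by a finite open cover $\mathcal V$ of $L$ in which no $n-1$ members meet. Then $C(\mathcal V)=C'(\mathcal V)$. Let $U'$ be the union of $\mathcal V$. A refinement map gives a chain map $C(\mathcal V)\to C(\mathcal U)$ which induces extension by zero in cohomology. This chain map factors through $C'(\mathcal U)$, so \eqref{acyclic} finishes the proof.
\end{proof}

For the rest of this section and in the next one, let $K\subset\C^n$ be compact. Let $\alpha$ be a $\db$-closed $(0,1)$-current on $\C^n\setminus K$ with bounded support. Fix a closed ball $B_0$ whose interior contains $K$ and the closure of this support.

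Let $\cS$ be the sheaf on $\C^n\setminus K$ of distributions $v$ with $\db v=\alpha$. Local solutions exist, and two of them differ by a holomorphic function. Hence $\cS$ obeys the {\it identity principle}: two sections over a connected set which have the same germ at one point coincide.

\begin{prop}\label{slice}
If $\dim(K\cap H)\leq n-3$, then $\cS$ has a section $s_H$ over $H\setminus K$ which is zero on $H\setminus B_0$.
\end{prop}

\begin{proof}
Put $L:=K\cap H$. Let $U\subset B_0$ be an open neighborhood of $L$ in $H$, and take $U'$ from Lemma \ref{nerve}. Choose $\psi\in\mathcal C^\infty(\C^n)$ which vanishes near $L$ and equals $1$ near $H\setminus C$, for some compact $C\subset U'$.

Then $\psi\alpha\in\Gamma_c(H,\cE^1)$ and $\db(\psi\alpha)\in\Gamma_c(U',\cE^2)$. By the choice of $U'$ we have $\db(\psi\alpha)=\db\gamma$ for some $\gamma\in\Gamma_c(U,\cE^1)$. Lemma \ref{box}, applied to a large box, gives $v_U\in\Gamma_c(H,\cE^0)$ with
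\[
\db v_U=\psi\alpha-\gamma .
\]
So $v_U$ is a section of $\cS$ over $H\setminus U$. It vanishes on the connected set $H\setminus B_0$ by the identity principle.

By Theorem \ref{dim}, $H\setminus L$ is connected. Hence it is exhausted by the interiors of an increasing sequence of compact connected sets $C_j$ which meet $H\setminus B_0$. By the identity principle, $v_U|_{C_j}$ is the same for all $U$ disjoint from $C_j$. These restrictions define $s_H$.
\end{proof}

\section{Proof of Part 1) of the Main Theorem}

We prove a statement in which $K$ need not lie on any boundary.

\begin{thm}\label{dbar}
Let $n\geq3$ and let $K\subset\C^n$ be compact. Assume that for each $l=1,\dots,2n$ the inequality
\begin{equation}\label{good}
\dim\left(K\cap\{x_l=c\}\right)\leq n-3
\end{equation}
holds for all but countably many $c\in\R$. Then every $\db$-closed $(0,1)$-current $\alpha$ on $\C^n\setminus K$ with bounded support equals $\db v$ for a distribution $v$ on $\C^n\setminus K$ with bounded support.
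\end{thm}

\begin{proof}
Call a hyperplane $\{x_l=c\}$ {\it good} if it satisfies \eqref{good}. Let $A$ be the union of the sets $H\setminus K$ over all good $H$. A point on no good hyperplane has each coordinate in a countable set. So $(\C^n\setminus K)\setminus A$ is countable.

\smallskip
\noindent{\bf Step 1:} {\it The sections $s_H$ agree where two good hyperplanes cross.}

Let $H$ and $H'$ be good and not parallel. Then $H\cap H'$ is an affine space of dimension $2n-2$, and it meets $K$ in a set of dimension at most $n-3$. By Theorem \ref{dim}, $(H\cap H')\setminus K$ is connected. Both $s_H$ and $s_{H'}$ vanish on it outside $B_0$, so they coincide on it. Thus each $z\in A$ carries a well-defined germ $s(z)\in\cS_z$.

\smallskip
\noindent{\bf Step 2:} {\it Near each $z\in A$ there is a solution whose germ at every nearby point $z'\in A$ is $s(z')$.}

Let $H$ be a good hyperplane through $z$. Join $z$ by a path $\Gamma\subset H\setminus K$ to a point $z_\infty\notin B_0$. Since $\Gamma$ is compact, $s_H|_\Gamma$ extends to a solution $v$ on $\Gamma+Q\subset\C^n\setminus K$, where $Q$ is a small open cube centered at $0$. We may assume that $z_\infty+Q$ misses $B_0$. Then $v=0$ there.

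Let $z'\in z+Q$ lie on a good hyperplane $H'$. If $H'$ is parallel or equal to $H$, the path $\Gamma+(z'-z)$ lies in $H'$. Both $v$ and $s_{H'}$ vanish at its end, so their germs agree at $z'$.

Otherwise $H\cap H'$ meets $z+Q$. At a point of this intersection we have $v=s_H=s_{H'}$, by the preceding case and Step 1. Since $H'\cap(z+Q)$ is connected, the germs again agree at $z'$.

\smallskip
\noindent{\bf Step 3:} {\it Removal of the remaining points.}

Let $\Omega$ be the set of all points of $\C^n\setminus K$ near which there is a solution inducing $s$ on $A$. It is open, and it contains $A$ by Step 2. Since $A$ is dense, these local solutions patch to a solution $v$ on $\Omega$, which vanishes outside $B_0$.

The set $(\C^n\setminus K)\setminus\Omega$ is countable and locally compact. If it were nonempty, it would have an isolated point $a$. Let $v_0$ be a solution on a small ball around $a$. Then $v-v_0$ is holomorphic on the punctured ball, and it extends to $a$ by Hartogs' theorem. Thus $a\in\Omega$, a contradiction.
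\end{proof}

Now let $K\subset\partial D$ be $(n-2)$-slender, and let $f$ be a continuous CR function on $\partial D\setminus K$. Parallel slices of $K$ are pairwise disjoint, so Theorem \ref{dbar} applies to $\alpha:=f[\partial D]^{0,1}$. The solution $v$ is holomorphic on the connected set $\C^n\setminus\overline D$ and has bounded support. Hence it vanishes on this set, and Lemma \ref{jump} provides the extension of $f$. This proves Part 1).\hfill$\square$

\section{Proof of Part 2) of the Main Theorem}

Let $\nu(\zeta)$ be the outer unit normal at $\zeta\in\partial D$. Let $p$ be a point of $\overline D$ at maximal distance from the origin. Then
\[
\Re\langle z-p,\nu(p)\rangle\leq-\frac{|z-p|^2}{2|p|},\qquad z\in\overline D .
\]
In particular $\partial D$ is strongly convex near $p$. Using Taylor's formula for $z$ near $p$, and continuity for the other $z$, we find $c>0$ and an open neighborhood $\Sigma\subsetneq\partial D$ of $p$ such that
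\begin{equation}\label{convex}
\Re\langle z-\zeta,\nu(\zeta)\rangle\leq-c|z-\zeta|^2,\qquad \zeta\in\Sigma,\ z\in\overline D .
\end{equation}
For $\zeta\in\Sigma$ and $t>0$ define the cap
\[
C(\zeta,t):=\{z\in\overline D:\ \Re\langle z-\zeta,\nu(\zeta)\rangle\geq-t\}.
\]
By \eqref{convex} it lies within distance $\sqrt{t/c}$ of $\zeta$.

\begin{prop}\label{surgery}
Let $X\subset D$ be pseudoconcave and let $\eta>0$. Let $N$ be an open neighborhood of $bX$ in $\C^n$ with $N\cap\partial D\subset\Sigma$. Then there is a pseudoconcave set $X'\subset D$ such that
\begin{itemize}
\item[(i)] $X'\setminus N=X\setminus N$ and $bX'\subset N$;
\item[(ii)] $bX'$ is covered by finitely many open subsets of $\partial D$ of diameter $<\eta$, no $n$ of which have a common point.
\end{itemize}
\end{prop}

\begin{proof}
\noindent{\bf Step 1:} {\it Choice of the caps.}

Put $d(a):=\dist(a,\partial D)$. Fix $\delta>0$ so small that each $a\in X$ with $d(a)\leq2\delta$ has a unique nearest point $\zeta(a)\in\partial D$, which depends continuously on $a$ and lies in $\Sigma$, and so that
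\begin{equation}\label{inN}
a\in C(\zeta(a),4\delta)\subset N .
\end{equation}
Consider the compact sets
\[
A:=\{a\in X:\ \delta\leq d(a)\leq2\delta\},\qquad
Z:=\partial D\cap\bigcup_{a\in A}C(\zeta(a),4\delta)\subset\Sigma .
\]
For $a\in A$ let $\mu_a(z):=-\langle z-a,\nu(\zeta(a))\rangle$. Then
\begin{equation}\label{mu}
\mu_a(a)=0,\qquad \Re\mu_a\geq2\delta\quad\text{on }\overline D\setminus C(\zeta(a),4\delta).
\end{equation}

Next choose $t>0$ such that, for all $\zeta\in Z$, the cap $C(\zeta,4t)$ lies in $N$ and has diameter $<\min\{\eta,\delta\}$. These caps do not meet $A$. Select $\zeta_1,\dots,\zeta_s\in Z$ such that the caps $C(\zeta_j,t)$ cover $Z$. Put
\[
\lambda_j(z):=\langle z-\zeta_j,\nu(\zeta_j)\rangle+2t+\tau_j ,
\]
where the numbers $\tau_j\in\C$, $|\tau_j|\leq t/2$, are still to be chosen. For any such choice,
\begin{equation}\label{lambda}
\Re\lambda_j\geq\frac t2\ \text{ on }C(\zeta_j,t),\qquad
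\Re\lambda_j\leq-t\ \text{ on }\overline D\setminus C(\zeta_j,4t).
\end{equation}

\smallskip
\noindent{\bf Step 2:} {\it Tubes in general position.}

For a large integer $m$ put $r:=m^{-n-1}$ and
\[
T_{j,k}:=\left\{z\in\overline D:\ \left|\lambda_j(z)-\frac{(2k+1)\pi i}{m}\right|<r\right\},
\qquad 1\leq j\leq s,\ k\in\Z .
\]
Only finitely many of these tubes are nonempty, and tubes with the same $j$ are disjoint. By \eqref{lambda} we have $T_{j,k}\subset C(\zeta_j,4t)$. Let $T$ be the union of all the tubes.

We claim that for large $m$ the $\tau_j$ can be chosen so that no $n$ tubes have a common point on $\partial D$. Choose them independently and uniformly in the disc of radius $t/2$. Fix an $r$-net in $\partial D$ with $O(r^{1-2n})$ points. The functions $\lambda_j$ are $1$-Lipschitz. So if $n$ tubes meet on $\partial D$, then some point $z$ of the net satisfies
\[
\dist\left(\lambda_j(z),\ \frac{\pi i}{m}(2\Z+1)\right)<2r
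\]
for $n$ different indices $j$. For fixed $z$ and $j$ this has probability $O(mr^2)$. The probability of failure is therefore
\[
O\left(r^{1-2n}(mr^2)^n\right)=O(m^nr)=O(1/m),
\]
with constants independent of $m$. This proves the claim.

\smallskip
\noindent{\bf Step 3:} {\it Hypersurfaces with boundary in the tubes.}

Put $\kappa:=t/(4\diam D)$ and
\[
F_a:=e^{m\kappa\mu_a}\prod_{j=1}^s\left(1+e^{m\lambda_j}\right),\qquad a\in A .
\]
By \eqref{mu} and \eqref{lambda}, $|F_a(a)|\leq2^s$. There is an absolute constant $c_0>0$ such that, for all $w\in\C$,
\[
|1+e^w|\geq c_0\min\{1,\dist(w,\pi i(2\Z+1))\}\max\{1,e^{\Re w}\}.
\]
Hence on $\overline D\setminus T$ we have
\[
|F_a|\geq(c_0m^{-n})^s e^{mu_a},\qquad
u_a:=\kappa\Re\mu_a+\sum_{j=1}^s\max\{\Re\lambda_j,0\}.
\]
Outside $C(\zeta(a),4\delta)$ we have $u_a\geq2\kappa\delta$ by \eqref{mu}. On $Z$ we have $u_a\geq-t/4+t/2=t/4$ by \eqref{lambda}. So for large $m$, and for all $a\in A$ at once,
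\[
Y_a:=\{z\in\overline D:\ F_a(z)=F_a(a)\}\subset T\cup\left(C(\zeta(a),4\delta)\setminus Z\right).
\]
Fix such an $m$, together with numbers $\tau_j$ as in Step 2. The set $Y:=\bigcup_{a\in A}Y_a$ is compact, and
\begin{equation}\label{Y}
A\subset Y\subset N,\qquad Y\cap\partial D\subset T .
\end{equation}
Since $\overline D\not\subset N$, no $F_a$ is constant. Thus $Y\cap D$ is a relatively closed union of complex hypersurfaces, and so it is pseudoconcave.

\smallskip
\noindent{\bf Step 4:} {\it Definition of $X'$.}

Put
\[
X':=\{a\in X:\ d(a)\geq\delta\}\cup(Y\cap D).
\]
In the part of $D$ where $d>\delta$, this set coincides with $X\cup Y$. In the part where $d<2\delta$ it coincides with $Y$, because $A\subset Y$. These two open sets cover $D$, so $X'$ is pseudoconcave. Property (i) follows from \eqref{inN} and \eqref{Y}. The sets $T_{j,k}\cap\partial D$ form the cover required in (ii).
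\end{proof}

We now iterate the proposition. Start with
\[
X_0:=\{z\in D:\ \langle z-p,\nu(p)\rangle=-t_0\},
\]
where $t_0>0$ is so small that $X_0\neq\varnothing$ and $bX_0\subset\Sigma$. Take a bounded open neighborhood $N_0$ of $bX_0$ with $N_0\cap\partial D\subset\Sigma$ and $X_0\not\subset\overline{N_0}$.

Given $X_k$ and $N_k$, let $X_{k+1}$ be the set provided by Proposition \ref{surgery} with $\eta=1/(k+1)$. Then choose an open neighborhood $N_{k+1}\Subset N_k$ of $bX_{k+1}$. We require that it lie within distance $1/(k+1)$ of $\partial D$, and that $\overline{N_{k+1}}\cap\partial D$ be still covered by the sets in (ii). Define
\[
K:=\bigcap_{k\geq0}\overline{N_k}\subset\Sigma .
\]
By Part 2) of Theorem \ref{dim}, $\dim K\leq n-2$.

By (i), we have $X_j\setminus N_k=X_k\setminus N_k$ for $j\geq k$. So the sequence $(X_k)$ is eventually constant on each compact subset of $D$, and its limit $X$ is pseudoconcave. It contains $X_0\setminus\overline{N_0}$, which is a nonempty open piece of a complex hyperplane. Each set $X\setminus N_k=X_k\setminus N_k$ is compact in $D$, so $bX\subset K$.

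It remains to see that $K$ is not removable. The set
\[
G:=\left\{z\in\C^n:\ \max_{\zeta\in K}\Re\langle z-\zeta,\nu(\zeta)\rangle<0\right\}
\]
is open and convex. It misses $K$, and it contains $\overline D\setminus K$ by \eqref{convex}. Hence $X$ is closed in $G$. The open set $G\setminus X$ is locally pseudoconvex in $G$, and therefore pseudoconvex.

Fix $q\in\partial D\setminus K$. Let $\Omega$ be the component of $D\setminus X$ containing all points of $D$ near $q$. Since $D$ is connected and $X\neq\varnothing$, some sequence in $\Omega$ converges to a point of $X$. Choose $h\in\cO(G\setminus X)$ unbounded on this sequence. Its restriction to $\partial D\setminus K$ is a continuous CR function.

Suppose that this function had an extension $\widetilde h\in\mathcal C(\overline D\setminus K)\cap\cO(D)$. By boundary uniqueness near $q$, we would have $\widetilde h=h$ on $\Omega$. Then $\widetilde h$ would be unbounded near a point of $D$, which is absurd.

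So $K$ is not removable. By Part 1) its dimension cannot be less than $n-2$. This proves Part 2).\hfill$\square$

\section{Proof of Part 3) and concluding remarks}

In this section $D$ is pseudoconvex and all coefficients are in $\Z_2$. Homology is singular homology, and cohomology is sheaf cohomology.

\begin{lem}\label{pairs}
Let $X\subset D$ be pseudoconcave, let $\epsilon>0$, and put
\[
Y_0:=\{(x,y)\in X\times X:\ |x-y|\geq\epsilon\}.
\]
Then $H^j_c(Y_0)=0$ for $j\leq2n-3$.
\end{lem}

\begin{proof}
Put $M:=D\times D$ and
\begin{gather*}
U_1:=(D\setminus X)\times D,\qquad U_2:=D\times(D\setminus X),\qquad U:=U_1\cup U_2,\\
W:=\{(x,y)\in M:\ |x-y|<\epsilon\}.
\end{gather*}
The sets $M$, $U_1$, $U_2$ and $U_1\cap U_2$ are pseudoconvex in $\C^{2n}$, and $|x-y|$ is plurisubharmonic. If $V$ is any of these four sets, Theorem \ref{runge} gives $H_j(V,V\cap W)=0$ for $j>2n$.

By excision and the relative Mayer--Vietoris sequence,
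\[
H_j(U\cup W,W)\cong H_j(U,U\cap W)=0,\qquad j>2n+1 .
\]
The exact sequence of the triple $(M,U\cup W,W)$ now gives $H_j(M,U\cup W)=0$ for $j>2n+2$. Since $Y_0=M\setminus(U\cup W)$, Alexander duality reads
\[
H^j_c(Y_0)\cong H_{4n-j}(M,U\cup W).
\]
The lemma follows.
\end{proof}

Let $e$ be an embedding of the closed unit ball of $\R^{2n-2}$ into $X$, and put
\[
\epsilon:=\min_{\sigma\in S^{2n-3}}|e(\sigma)-e(-\sigma)|>0 .
\]
The interchange of $x$ and $y$ acts freely on the compact set
\[
Y:=\{(x,y)\in\overline X\times\overline X:\ |x-y|\geq\epsilon\}.
\]
It preserves the open subset $Y_0$ and the compact subset $Y_1:=Y\setminus Y_0$. Denote the three quotients by $P$, $P_0$ and $P_1$. Let $w\in H^1(P)$ be the class of the double covering $Y\to P$.

The Gysin sequence of $Y_0\to P_0$ contains the segment
\[
H^{j-1}_c(P_0)\to H^j_c(P_0)\to H^j_c(Y_0).
\]
By Lemma \ref{pairs} and induction on $j$, we obtain $H^j_c(P_0)=0$ for $j\leq2n-3$. Consequently
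\begin{equation}\label{inj}
H^{2n-3}(P)\to H^{2n-3}(P_1)\quad\text{is injective}.
\end{equation}
The map $\sigma\mapsto(e(\sigma),e(-\sigma))$ from $S^{2n-3}$ to $Y$ is equivariant. So $w^{2n-3}$ pulls back to the generator of $H^{2n-3}(\R\mathrm P^{2n-3})$. By \eqref{inj}, the class $w^{2n-3}$ is nonzero on $P_1$.

Suppose that $g:bX\to\R^{2n-4}$ is a continuous injection. Extend it continuously to $\overline X$, and put
\[
\Phi(x):=\left(g(x),\dist(x,\partial D)\right)\in\R^{2n-3}.
\]
If $(x,y)\in Y_1$, then $x\neq y$ and at least one of the two points lies in $bX$. Therefore $\Phi(x)\neq\Phi(y)$. Thus
\[
(x,y)\mapsto\frac{\Phi(x)-\Phi(y)}{|\Phi(x)-\Phi(y)|}
\]
is an equivariant map from $Y_1$ to $S^{2n-4}$. This forces $w^{2n-3}=0$ on $P_1$, a contradiction.

Finally, the set $X$ of Part 2) contains a $(2n-2)$-cell and satisfies $\dim bX\leq n-2$. By Part 4) of Theorem \ref{dim}, $bX$ embeds in $\R^{2n-3}$. The proof of the Main Theorem is complete.\hfill$\square$

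\begin{cor}
Let $n\geq 3$, let $D$ be pseudoconvex, and let $K\subset\partial D$ be a compact set homeomorphic to a subset of $\R^{2n-4}$. Then $f(D)\subset f(\partial D\setminus K)$ for every $f\in\mathcal C(\overline D\setminus K)\cap\cO(D)$.
\end{cor}

\begin{proof}
Suppose that $c\in f(D)\setminus f(\partial D\setminus K)$. Then $X:=\{z\in D:\ f(z)=c\}$ is a nonempty complex hypersurface with $bX\subset K$. This contradicts Part 3).
\end{proof}

Two questions remain open.

\smallskip
\noindent 1. Is every compact set $K\subset\partial D$ which embeds in $\R^{2n-4}$ removable? The first case is that of planar sets in the unit sphere of $\C^3$. The proof of Part 3) needs a cell inside the singular set, and a general CR function need not supply one.

\smallskip
\noindent 2. Which one-dimensional compact spaces are removable under every embedding into the unit sphere of $\C^3$? By the Main Theorem, the Suslinian ones are, and some others are not. We do not know the answer for the Sierpi\'nski carpet.

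\begin{thebibliography}{99}

\bibitem{an} A. Andreotti, R. Narasimhan, {\it A topological property of Runge pairs}, Ann. of Math. {\bf 76} (1962), 499--509.

\bibitem{br} G. E. Bredon, {\it Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{cs} E. M. Chirka, E. L. Stout, {\it Removable singularities in the boundary}, in: Contributions to Complex Analysis and Analytic Geometry, Aspects Math. E26, Vieweg, 1994, 43--104.

\bibitem{hl} F. R. Harvey, H. B. Lawson, {\it On boundaries of complex analytic varieties, I}, Ann. of Math. {\bf 102} (1975), 223--290.

\bibitem{ho} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{hw} W. Hurewicz, H. Wallman, {\it Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{jo} B. J\"oricke, {\it A Cantor set in the unit sphere in $\C^2$ with large polynomial hull}, Michigan Math. J. {\bf 53} (2005); arXiv:math/0406169.

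\bibitem{vk} E. R. van Kampen, {\it Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg {\bf 9} (1933), 72--78.

\bibitem{ky} A. M. Kytmanov, {\it The Bochner--Martinelli Integral and Its Applications}, Birkh\"auser, 1995.

\bibitem{lu} G. Lupacciolu, {\it Characterization of removable sets in strongly pseudoconvex boundaries}, Ark. Mat. {\bf 32} (1994), 455--473.

\bibitem{ls} G. Lupacciolu, E. L. Stout, {\it Removable singularities for $\db_b$}, in: Several Complex Variables (Stockholm, 1987/1988), Math. Notes 38, Princeton Univ. Press, 1993, 507--518.

\bibitem{se} J.-P. Serre, {\it Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. {\bf 29} (1955), 9--26.

\bibitem{sz} G. Stolzenberg, {\it A hull with no analytic structure}, J. Math. Mech. {\bf 12} (1963), 103--111.

\bibitem{st} E. L. Stout, {\it Removable singularities for the boundary values of holomorphic functions}, in: Several Complex Variables (Stockholm, 1987/1988), Math. Notes 38, Princeton Univ. Press, 1993, 600--629.

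\end{thebibliography}
\end{document}
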